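# A Short Proof for the Parameterized Verification of Timed Networks with Clock Invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** A disjunctive timed network (DTN) consists of arbitrarily many copies of a timed automaton, whose transitions may require that another copy occupies a given location. André, Jacobs, Karra and Sankur showed that a single computable timed automaton captures the finite local traces of a DTN with unrestricted clock invariants, and that reachability is in EXPSPACE. We give a short, self-contained proof of this theorem. Its main step is to retime a whole network computation by one increasing map that commutes with integer shifts. The required automaton is then the original process, extended with one clock and a subset construction. The same argument applies directly to lossy broadcast and to $k$-wise synchronization.

**Keywords:** Networks of Timed Automata, Parameterized Verification, Timed Automorphisms

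## 1 Introduction

Parameterized verification asks whether a concurrent system is correct for every number of processes. The question is undecidable in general [9], and decidability usually depends on how processes communicate.

For processes modeled by timed automata (TAs) [4], one line of work studies $k$-wise synchronization. With a controller, reachability is decidable for one clock per process [3] and undecidable for several [2]. Without a controller, the one-clock case is PSPACE-complete [1].

A second line studies *disjunctive timed networks* (DTNs), which combine TAs with the location guards of [13]. Spalazzi and Spegni [15] obtained cutoffs when guard locations have no invariants. André, Eichler, Jacobs and Karra [6] replaced the cutoff system by a *summary automaton*, in which location guards become constraints on global time. André, Jacobs, Karra and Sankur [7] then constructed a summary automaton for unrestricted invariants. This is the theorem we reprove. Later work adds timing parameters to DTNs [8], but we know of no other proof of the theorem.

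Invariants are difficult because they can force a process out of a guard location. The times at which a guard can be satisfied then need not form an interval.

**Detailed Example.** Consider a process with one clock $c$, initial location $\mathsf{init}$, and transitions

$$\mathsf{init}\xrightarrow{\sigma_1,\ c=1,\ c\leftarrow0}\mathsf{pulse}\xrightarrow{\sigma_2}\mathsf{init},\qquad \mathsf{init}\xrightarrow{\sigma_3,\ c\leftarrow0}\mathsf{wait}\xrightarrow{\sigma_4,\ [\mathsf{pulse}]}\mathsf{done}.$$

Location $\mathsf{pulse}$ has invariant $c\le0$, and $\sigma_4$ requires another process to be in $\mathsf{pulse}$. So $\sigma_4$ can occur only at positive integer times, although the process that takes it may have reset its clock at any moment.

**Contributions.** We keep three ideas from [7]: time is divided into *slots*, each slot has a saturated *layer* of regions, and guards are satisfied by adding fresh processes. The rest of the argument becomes simpler in three ways.

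- **Retiming (Lemma 5).** A location that can be occupied at one time of a slot can be occupied at any time of that slot. In [7], this combines an analysis of canonical difference bound matrices with an induction on the order in which an algorithm inserts edges. We obtain it by applying one map to all timestamps of a network computation.
- **No folding of time (Section 3.2).** The proof in [7] uses a global clock with a doubly exponential bound. It shifts regions between slots, detects a loop and redirects edges, and both language inclusions must account for this folding. We record only the fractional part of global time. Each layer is then a fixed function of the previous one, and none of these operations is needed.
- **One argument for all local properties (Theorem 4).** We treat any number of observed processes at once, and we do not need transition labels to be distinct. Section 4 covers other communication primitives without simulation gadgets.

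We use the same timelock-freeness assumption as [7], and likewise obtain a doubly exponential automaton and an EXPSPACE bound. Our automaton is presented differently; Remark 9 compares the two.

The tools themselves are known. The retiming maps are the *timed automorphisms* of [10, 12]. For a single TA, Rosenmann [14] adds the fractional part of global time to regions, and proves that the times at which an action can occur form an eventually periodic union of slots. A tick clock combined with sets of regions also appears in work on opacity [5]. Our contribution is the short proof that results from applying these tools to the network as a whole.

## 2 Preliminaries

A *valuation* of a finite set $C$ of clocks is a map $v:C\to\mathbb R_{\ge0}$. We write $v+\delta$ for adding $\delta$ to all clocks, and $v[R\leftarrow0]$ for resetting the clocks in $R$. A *clock constraint* is a conjunction of *atoms* $c\sim d$ and $c-c'\sim d$, where $d\in\mathbb N$ and ${\sim}\in\{<,\le,=,\ge,>\}$.

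**Definition 1 (Guarded Timed Automaton).** A *GTA* $A=(Q,\hat q,C,\Sigma,\mathcal T,\mathit{Inv})$ has finite sets of locations $Q$, clocks $C$, labels $\Sigma$ and transitions $\mathcal T$, an initial location $\hat q$, and a clock constraint $\mathit{Inv}(q)$ for each location $q$. Some labels, including $\epsilon$, are *silent*. A transition $\tau=(q,g,R,\sigma,\gamma,q')$ leads from $q$ to $q'$ and has a clock guard $g$, resets $R\subseteq C$, a label $\sigma$, and a *location guard* $\gamma\in Q\cup\{\top\}$. A *TA* is a GTA whose location guards are all $\top$.

A *state* is a triple $(q,v,t)$ with $v\models\mathit{Inv}(q)$, where $t\ge0$ is the global time. We assume that $(\hat q,\mathbf 0,0)$ is a state, and call it *initial*. There are two sorts of steps between states:

- a *delay* $(q,v,t)\to(q,v+\delta,t+\delta)$, for $\delta\ge0$;
- a *$\tau$-step* $(q,v,t)\to(q',v[R\leftarrow0],t)$, for $\tau$ as above with $v\models g$.

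A *configuration* of the network $A^n$ consists of $n$ states with the same global time, one for each process. In a step of $A^n$, either all processes delay by the same amount, or one process takes a $\tau$-step. In the second case, the location guard of $\tau$ must be $\top$ or the current location of another process. A *computation* is a finite sequence of network steps from the configuration in which all states are initial. The DTN $A^\infty$ is the family of all $A^n$.

We use two elementary operations.

- *Cutting.* Invariants are convex, so a delay can be cut at any intermediate time. We identify sequences that differ only in how their delays are cut.
- *Merging.* Step sequences of disjoint groups of processes that cover the same time interval can be merged. We interleave their discrete steps chronologically, keeping the order within each sequence. Location guards remain satisfied, since additional processes cannot falsify them.

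The following is the timelock-freeness assumption of [7]. It is in force throughout.

**Assumption 1.** From every state and for every $\delta\ge0$, there is a finite sequence of steps of total duration $\delta$ that uses only transitions with location guard $\top$.

### 2.1 The Parameterized Model Checking Problem

The *trace* of a computation lists the time, process index and label of each non-silent discrete step, in order. Listing the delays between these steps, as in [7], is equivalent. We write $\mathcal L(A^n)$ for the set of traces of $A^n$.

The *restriction* of a computation to $[1,k]$ deletes all other processes and their discrete steps. Let $\mathcal L(A^\infty){\downarrow}_{[1,k]}$ be the set of traces of such restrictions, over all $A^n$ with $n\ge k$.

The *parameterized model checking problem* (PMCP) asks whether $\mathcal L(A^\infty){\downarrow}_{[1,k]}$ is contained in a given set of traces. The *reachability PMCP* asks whether a given label occurs in a computation of some $A^n$.

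If $B$ is a TA, then $B^k$ is the usual product of $k$ copies of $B$, and hence is itself a TA. Our goal is to construct $B$ with $\mathcal L(B^k)=\mathcal L(A^\infty){\downarrow}_{[1,k]}$. This reduces the PMCP to model checking a single TA.

## 3 Model Checking DTNs

### 3.1 Definitions

**Slots.** The *slots* are $s_{2m}=\{m\}$ and $s_{2m+1}=(m,m+1)$, for $m\in\mathbb N$. A delay has *kind* $\mathsf{stay}$ if it starts and ends in the same slot. It has kind $\mathsf{next}$ if it leads from some $s_i$ to $s_{i+1}$. Every delay can be cut into delays of these two kinds. A $\tau$-step has kind $\tau$.

**Regions.** Let $M\ge1$ bound the constants of $A$, and let $z$ be a fresh clock. For valuations of $C\cup\{z\}$, write $w\simeq w'$ if they satisfy the same atoms with constants at most $M$. The classes of $\simeq$ are the *regions*. If $w\simeq w'$, the following standard facts hold [4, 11]:

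- **(R1)** $w[R\leftarrow0]\simeq w'[R\leftarrow0]$ for every set $R$ of clocks.
- **(R2)** For every $\delta\ge0$ there is $\delta'\ge0$ with $w+\delta\simeq w'+\delta'$.

For (R1), a reset turns each atom into an atom or a truth value. For (R2), the numbers $0$ and $d-w(c)$, for clocks $c$ and $0\le d\le M$, are ordered in the same way as their counterparts for $w'$. Choose $\delta'$ in the same position in this order as $\delta$.

**Types.** The *type* of a state $(q,v,t)$ is the pair of $q$ and the region of $v$ extended with $z=\mathrm{frac}(t)$. Let $\hat x$ be the type of the initial state. The number $N$ of types is at most $|Q|(2M+3)^{(|C|+1)^2}$, which is exponential in the size of $A$.

The *type graph* has an edge $x\xrightarrow{\ell}y$ if some state of type $x$ has a step of kind $\ell$ to a state of type $y$. Location guards play no role in this graph.

**Lemma 2.** *If $x\xrightarrow{\ell}y$, then every state of type $x$ has a step of kind $\ell$ to a state of type $y$. The type graph is computable in exponential time.*

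*Proof.* Clock guards and invariants are constant on regions, so (R1) handles $\tau$-steps. A delay $\delta$ has kind $\mathsf{stay}$ iff $z$ and $z+\delta$ are both $0$ or both in $(0,1)$. It has kind $\mathsf{next}$ iff $z=0<\delta<1$ or $0<z<z+\delta=1$. These conditions depend only on regions, so (R2) supplies a matching delay of the same kind. When $z$ reaches $1$ it is replaced by $0$, which is covered by (R1).

A region specifies an interval for each clock and each difference of clocks. Testing whether a type or an edge exists therefore amounts to solving a system of linear inequalities of polynomial size. ∎

### 3.2 Layer-based Construction of the Summary Automaton

A set $X$ of types *enables* a transition if its location guard is $\top$ or is the location of a type in $X$. The set $X$ is *saturated* if it is closed under $\mathsf{stay}$-edges and under $\tau$-edges for all $\tau$ that it enables.

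Enabling is monotone in $X$. Hence every $X$ has a least saturated superset $\mathsf{Sat}(X)$, obtained by adding at most $N$ types one at a time. Define the *layers* $W_i$ by

$$F(X)=\mathsf{Sat}\big(\{y\mid x\xrightarrow{\mathsf{next}}y\text{ for some }x\in X\}\big),\qquad W_0=\mathsf{Sat}(\{\hat x\}),\qquad W_{i+1}=F(W_i).$$

**Definition 3 (Summary Automaton).** The TA $\mathcal S(A)$ has clocks $C\cup\{z\}$. Its locations are the pairs $(q,X)$ of a location of $A$ and a set of types, with invariant $\mathit{Inv}(q)\wedge z\le1$. The initial location is $(\hat q,W_0)$. There are two sorts of transitions.

- A silent *tick* leads from $(q,X)$ to $(q,F(F(X)))$. It has guard $z=1$ and resets $z$.
- Each $\tau=(q,g,R,\sigma,\gamma,q')$ has up to two *copies* from $(q,X)$ to $(q',X)$, with label $\sigma$ and resets $R$. There is a copy with guard $g\wedge z=0$ if $X$ enables $\tau$. There is a copy with guard $g\wedge 0<z<1$ if $F(X)$ enables $\tau$.

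This automaton has $|Q|\cdot2^N$ locations and is computable in doubly exponential time.

### 3.3 Properties of the Construction

**Theorem 4.** *For every GTA $A$ satisfying Assumption 1 and every $k\ge1$,*

$$\mathcal L(A^\infty){\downarrow}_{[1,k]}=\mathcal L\big(\mathcal S(A)^k\big).$$

*In particular, $\mathcal S(A)$ recognizes exactly the traces of a single process of $A^\infty$.*

Call a state *reachable* if some computation of some $A^n$ ends with a process in that state. Let $U_i$ be the set of types of reachable states whose time lies in $s_i$. We first show that the sets $U_i$ are all that a process needs to know about the network. We then show that they are the layers.

**Lemma 5 (Retiming).** *If $x\in U_i$ and $t\in s_i$, then some computation ends at time $t$ with a process of type $x$.*

*Proof.* By definition, there is such a computation ending at some time $t'\in s_i$. If $i$ is even, then $t'=t$. Otherwise, let $f$ be the piecewise linear bijection of $\mathbb R_{\ge0}$ that fixes each integer $m$ and sends $m+\mathrm{frac}(t')$ to $m+\mathrm{frac}(t)$. It is strictly increasing, $f(t')=t$, and $f(a+1)=f(a)+1$ for all $a$. Hence, for all times $a,b$ and all $d\in\mathbb N$,

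$$a-b\sim d\iff f(a)\sim f(b+d)\iff f(a)-f(b)\sim d.\tag{1}$$

Perform the same steps in the same order, replacing every time $a$ by $f(a)$. The value of a clock is the current time minus the time of its last reset, taken to be $0$ if there was none. The difference of two clocks is a difference of two reset times. This includes $z$, whose reset time at time $a$ is $\lfloor a\rfloor$, and $f(\lfloor a\rfloor)=\lfloor f(a)\rfloor$.

By (1), every state keeps its type, so all clock guards and invariants still hold. The sequence of location tuples is unchanged, so all location guards still hold. The result is a computation ending at time $t$. ∎

A *free computation* of $k$ processes is defined like a computation of $A^k$, with one change. At a time in $s_i$, the location guard of $\tau$ counts as satisfied iff $U_i$ enables $\tau$.

**Lemma 6 (Decoupling).** *The free computations of $k$ processes are exactly the restrictions to $[1,k]$ of the computations of $A^n$, $n\ge k$.*

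*Proof.* When a computation passes a guard $\gamma\ne\top$ in slot $s_i$, the process occupying $\gamma$ has its type in $U_i$. So every restriction is free.

For the converse, we use induction on the length of the free computation, starting from the empty computation of $A^k$. Suppose that a prefix is the restriction of a computation $\pi$ ending at time $t\in s_i$. Consider the next step.

- *A delay $\delta$.* By Assumption 1, each process outside $[1,k]$ can let $\delta$ time units pass on its own. Merge these sequences with the delay of the first $k$ processes, and append the result to $\pi$.
- *A $\tau$-step with location guard $\gamma$.* If $\gamma=\top$, append the step to $\pi$. Otherwise $U_i$ contains a type with location $\gamma$. By Lemma 5, some computation $\pi'$ ends at time $t$ with a process in $\gamma$. Run $\pi'$ on fresh processes, merge it with $\pi$, and append the step. ∎

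**Lemma 7 (Layers).** *$U_i=W_i$ for all $i$.*

*Proof.* For $U_i\subseteq W_i$, take a computation and cut its delays into kinds $\mathsf{stay}$ and $\mathsf{next}$. We show by induction along it that all processes have their types in $W_i$ whenever the time lies in $s_i$. This holds initially. It is preserved by $\mathsf{next}$-delays by the definition of $F$, and by $\mathsf{stay}$-delays since $W_i$ is saturated. For a $\tau$-step, the location guard is $\top$ or the location of a process whose type is already in $W_i$. So $W_i$ enables $\tau$, and saturation applies again.

For $W_i\subseteq U_i$, let $x\in U_i$ and $x\xrightarrow{\ell}y$. By symmetry of the processes and Lemma 6, some free computation of one process ends in slot $s_i$ in a state of type $x$. By Lemma 2, this state has a step of kind $\ell$ to a state of type $y$. If $\ell$ is $\mathsf{stay}$, $\mathsf{next}$, or a transition enabled by $U_i$, then this step extends the free computation. Its target is therefore reachable, by Lemma 6.

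Thus $U_i$ is saturated and its $\mathsf{next}$-successors lie in $U_{i+1}$. Since $\hat x\in U_0$, the minimality of $\mathsf{Sat}$ gives $W_i\subseteq U_i$ by induction on $i$. ∎

*Proof of Theorem 4.* After $m$ ticks, a process of $\mathcal S(A)^k$ is in a location $(q,W_{2m})$ and has $z=t-m$. The guard $z=0$ then says that $t\in s_{2m}$, and the guard $0<z<1$ says that $t\in s_{2m+1}$. By Lemma 7, the corresponding copies of $\tau$ exist iff $U_{2m}$, respectively $U_{2m+1}$, enables $\tau$.

So erasing the ticks, the clock $z$ and the sets of types turns a computation of $\mathcal S(A)^k$ into a free computation. Conversely, a free computation becomes a computation of $\mathcal S(A)^k$ if all $k$ processes tick as soon as each positive integer time is reached. Ticks are silent, so both translations preserve traces. Lemma 6 concludes the proof. ∎

**Deciding the Reachability PMCP.** For reachability, the automaton need not be built.

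**Theorem 8.** *The reachability PMCP for DTNs is in EXPSPACE.*

*Proof.* By Lemmas 2, 6 and 7, a label $\sigma$ occurs in some computation iff, for some $i$, a transition with label $\sigma$ is enabled by $W_i$ and has an edge leaving a type in $W_i$. Since $W_{i+1}=F(W_i)$ and there are only $2^N$ sets of types, every layer occurs among the first $2^N$. We test these in turn, storing only the type graph, the current layer and an $N$-bit counter. ∎

Reachability of a location is decided in the same way, by looking for it in the layers.

**Remark 9.** The summary automaton in [7, Section 3.2] has regions in its locations, and its guards are regions with the global clock projected away. Read literally, in the arXiv version, these guards do not tie a run to global time. For the example of Section 1, they allow $\sigma_3$ at time $0.1$ followed by $\sigma_4$ at time $0.2$, because all guards on the relevant path are $0<c<1$. That definition therefore needs an additional clock such as $z$, which Definition 3 provides. We also keep the invariants of $A$. They matter for $k\ge2$, where one observed process must not overstay an invariant while another one moves.

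**Limitations.** As in [7], the results concern finite traces. Lemma 6 may add processes at every step, so it does not extend to infinite computations of a fixed network.

## 4 Lossy Broadcast and Synchronizing Timed Networks

This section is not needed for Theorems 4 and 8. It shows that their proofs also cover the other two models of [7], in which location guards are replaced by joint steps.

- In a *lossy broadcast* network, each transition is marked $a!!$ or $a??$ for some message $a$. In a joint step, one process takes an $a!!$-transition, and any number of other processes, possibly none, take $a??$-transitions.
- In a *synchronizing* network, the transitions are partitioned into rules $\langle\tau_1,\dots,\tau_m\rangle$. In a joint step, $m$ distinct processes take the $m$ transitions of a rule.

The parts of a joint step are listed consecutively in the trace, with the same time. Assumption 1 now refers to the transitions that a process can take alone, namely sending transitions and rules of length one.

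Say that a set $X$ of types *offers* a transition if that transition has an edge leaving a type in $X$. We change only the definition of enabling. A sending transition is always enabled. An $a??$-transition is enabled by $X$ if $X$ offers some $a!!$-transition. A transition of a rule is enabled by $X$ if $X$ offers all other transitions of that rule. In a free computation, processes still move one at a time, taking transitions enabled by $U_i$ at times in $s_i$.

**Theorem 10.** *With this definition of enabling, Theorems 4 and 8 hold for lossy broadcast networks and for synchronizing networks.*

*Proof.* Enabling is still monotone and can be read off the type graph, so the construction is well defined. Merging and retiming keep each joint step intact, so Lemma 5 is unaffected. The remaining proofs use the communication primitive in two ways.

First, the opening halves of Lemmas 6 and 7 use that every transition taken in a network is enabled by the types present just before the step. This holds because the other participants offer their transitions.

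Second, the converse in Lemma 6 must supply partners at a time $t\in s_i$ for a transition $\tau$ enabled by $U_i$. Each required partner transition $\tau'$ has an edge leaving some $x\in U_i$. Lemma 5 gives a computation ending at time $t$ with a process of type $x$, and this process can take $\tau'$ by Lemma 2. Merge in one such computation for each partner, on fresh processes, and perform the joint step. Its restriction to $[1,k]$ is the desired $\tau$-step. ∎

For synchronizing networks, [7] treats reachability and lists trace properties as open in its Table 1. Theorem 10 reduces these to a single TA as well.

## 5 Conclusion

The summary automaton of a DTN with invariants rests on three facts. Computations can be retimed within slots, fresh processes can supply every available guard, and the types reachable in one slot determine those reachable in the next. The same facts hold for lossy broadcast and for $k$-wise synchronization without a controller. Liveness, networks with timelocks, and matching lower bounds are not addressed here.
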